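\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bL}{{\mathbb{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cd}{cd}

\title{Involutions on aspherical manifolds with codimension-one fixed point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Smith theory for Poincar\'e duality groups, group actions on trees, and topological surgery are combined to classify the locally linear involutions with codimension-one fixed point set on every closed aspherical manifold of dimension at least five whose fundamental group satisfies the Farrell--Jones conjecture. In dimensions at least six we solve the Nielsen realization problem for such involutions when the fixed subgroups are finitely presented. For tori the classification corrects a theorem of Edmonds.
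\end{abstract}
\maketitle

\section{Introduction}
We classify the \emph{reflections} of a closed aspherical manifold $M^n$, meaning the locally linear involutions whose fixed point set is nonempty and has all components of dimension $n-1$. We also give a group-theoretic criterion for a reflection to exist. The case $M=T^n$ was studied by A.~Edmonds \cite{Edmonds}.

The basic examples start from a compact aspherical manifold $Q$ with aspherical, $\pi_1$-injective boundary components. Take a double covering of $Q$, possibly trivial, and identify each boundary point with its image under the deck transformation. The deck transformation becomes a reflection with orbit space $Q$. In a general reflection the fixed components need only be aspherical in a homological sense.

The lifts of an involution and of the identity to $\widetilde M$ form a group $\Gamma$ containing $\pi=\pi_1(M)$ with index two. For an element $r\in\Gamma$ of order two, let $Z_r$ be the subgroup of $\pi$ fixed under conjugation by $r$. Call an extension $\Gamma\supset\pi$ of index two \emph{reflective} if it has elements of order two and every $Z_r$ has mod $2$ cohomological dimension $n-1$.

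Suppose that $n\ge5$ and $\pi$ satisfies the Farrell--Jones conjecture, or that $n=4$ and $\pi$ is elementary amenable. We will show that a reflection is classified by two pieces of data: a reflective extension $\Gamma$ and, for each conjugacy class of elements $r$ of order two, a closed $(n-1)$-manifold with an acyclic regular $Z_r$-covering. All such data occur, and the manifolds are the components of the fixed point set (Theorem~\ref{thm:class}).

We then show that for $n\ge6$ every reflective extension with finitely presented $Z_r$ comes from a reflection. Moreover it comes from exactly one whose fixed components are aspherical and $\pi_1$-injective (Theorem~\ref{thm:real}). When $\pi$ is word hyperbolic the finite presentation hypothesis is automatic.

On tori our classification contains invariants that are omitted from the two classification theorems of \cite{Edmonds}, as stated in the arXiv version. They cannot be dropped: for every $n\ge4$ there are infinitely many inequivalent reflections of $T^n$ with homeomorphic fixed point sets (Proposition~\ref{prop:examples}).

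Nielsen realization can fail for groups of order two, by J.~Block and S.~Weinberger \cite{BW}. The positive results obtained by surgery concern small fixed point sets. J.~Davis and W.~L\"uck \cite{DL} treat discrete ones, whose classification is studied in \cite{CDK}. C.~Kremer \cite{Kremer} treats odd prime order, hyperbolic $\pi$, and fixed sets of dimension at most $(n-2)/2$; see also \cite{Kremer2}. For rigidity of cocompact actions of Coxeter groups see S.~Prassidis and B.~Spieler \cite{PS}.

Our orbit spaces are built using the theorems of J.~Davis and J.~Hillman \cite{DH} on aspherical manifolds with boundary. The main new step is to find the fundamental group of the orbit space inside $\Gamma$ before any action is known to exist. We do this by proving that the coarse walls attached to two elements of order two never cross (Lemma~\ref{lem:cross}). The general plan of splitting a duality group and then applying surgery appears in work of A.~Kar and G.~Niblo \cite{KN}, where crossing is controlled by a hypothesis such as property (T).

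\section{Smith theory for involutions of Poincar\'e duality groups}
Throughout, $M$ is a closed connected aspherical topological $n$-manifold with $n\ge4$, and $\Gamma$ is a group containing $\pi=\pi_1(M)$ with index two. Write $\bF=\bZ/2$, and let $\cR$ be the set of elements of order two in $\Gamma$. The centralizer of $r\in\cR$ is $\Gamma_r=Z_r\times\langle r\rangle$. Since $\pi$ is torsion-free, finite subgroups of $\Gamma$ have order at most two, and the product of two distinct elements of $\cR$ has infinite order.

We begin with a form of the localization theorem; compare K.~Brown \cite{Brown}, Chapter~X.

\begin{lemma}[Localization]\label{lem:loc}
The set $\cR$ consists of finitely many conjugacy classes. Let $r\in\cR$, and let $V$ be an $\bF Z_r$-module, with $r$ acting trivially. The inclusion $\Ind_{\Gamma_r}^\Gamma V\to\Coind_{\Gamma_r}^\Gamma V$ induces an isomorphism on $H^j(\Gamma;-)$ for all $j$ above a bound independent of $V$.
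\end{lemma}
\begin{proof}
By Serre's theorem (\cite{Brown}, VIII.11.1), $\Gamma$ acts with finite stabilizers on a finite-dimensional contractible complex $\mathcal E$. The sets $\mathcal E^r$ are disjoint, and they are nonempty and connected by Smith theory. So the conjugacy classes in $\cR$ correspond to the fixed components of the involution on $\mathcal E/\pi\simeq M$. These are finite in number by the Smith inequality.

An element $s\in\cR$ fixes at most one point of $\Gamma/\Gamma_r$, because $r$ is the only element of order two in $\Gamma_r$. It permutes the other factors of the coinduced module in pairs. Hence the cokernel of the inclusion is free over $\bF\langle s\rangle$. The equivariant cohomology spectral sequence of $\mathcal E$ shows that $\Gamma$ has no cohomology with coefficients in this cokernel above degree $\dim\mathcal E$.
\end{proof}

For hyperbolic groups the next result is due to F.~T.~Farrell and J.-F.~Lafont \cite{FL}.

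\begin{prop}[Duality mod $2$]\label{prop:pd}
Each $Z_r$ is a Poincar\'e duality group over $\bF$. In particular it is finitely generated.
\end{prop}
\begin{proof}
For large $j$, Lemma~\ref{lem:loc} and the Shapiro and K\"unneth isomorphisms give, naturally in $V$,
\[
H^j(\Gamma;\Ind_{\Gamma_r}^\Gamma V)\cong H^j(\Gamma_r;V)\cong\bigoplus_iH^i(Z_r;V).
\]
The left side commutes with direct limits, since $\Gamma$ is of type $FP_\infty$. So $Z_r$, which has finite cohomological dimension, is of type $FP$ over $\bF$ (\cite{Brown}, VIII.4). For $V=\bF Z_r$ the induced module restricts to the $\pi$-module $\bF\pi$, and the left side is $H^{j-n}(\Gamma/\pi;\bF)=\bF$. Thus $H^*(Z_r;\bF Z_r)$ has total dimension one. These two properties characterize Poincar\'e duality groups over $\bF$ (\cite{Bieri}, \S9).
\end{proof}

From now on $\Gamma$ is reflective, so $Z_r$ has dimension $n-1$ and infinite index. Fix a Cayley graph of $\Gamma$, with left-invariant metric $d$, and put
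\[
\rho_r(x)=d(x,rx)=|x^{-1}rx|.
\]
Then $|\rho_r(x)-\rho_r(y)|\le2d(x,y)$. A subset of $\Gamma$ is \emph{$r$-small} if $\rho_r$ is bounded on it. Equivalently, it lies in finitely many cosets $\Gamma_rx$. The \emph{boundary} of a subset is the set of endpoints of the edges joining it to its complement.

The first assertion below is a calculation of P.~Kropholler and M.~Roller \cite{KR}.

\begin{prop}[Two sides]\label{prop:sides}
Modulo $r$-small sets, there are exactly four subsets of $\Gamma$ with $r$-small boundary: $\emptyset$, $\Gamma$, and a complementary pair. Left multiplication by $r$ interchanges the last two.
\end{prop}
\begin{proof}
Let $\cP$ be the module of all subsets of $\Gamma$, under symmetric difference and right translation. Let $\cS$ be the submodule of $r$-small sets. The classes in question form $(\cP/\cS)^\Gamma$. Let $V$ be the module of all subsets of $Z_r$. Duality in $\pi$ and in $Z_r$ gives
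\[
H^j(\pi;\Ind_{Z_r}^\pi V)\cong H_{n-j}(Z_r;V)\cong H^{j-1}(Z_r;V),
\]
which is $\bF$ for $j=1$ and zero otherwise. As $\cS=\Ind_{Z_r}^\Gamma V$, we get $H^1(\Gamma;\cS)=\bF$. Also $\cS^\Gamma=0$, $\cP^\Gamma=\bF$ and $H^1(\Gamma;\cP)=0$. So $(\cP/\cS)^\Gamma$ has four elements.

Let $\cS'\subset\cP'$ be the submodules of sets invariant under left multiplication by $r$. They are $\Ind_{\Gamma_r}^\Gamma V$ and $\Coind_{\Gamma_r}^\Gamma V$, and $\cS'$ restricts to the $\pi$-module $\Ind_{Z_r}^\pi V$. By the calculation above, $H^*(\Gamma;\cS')$ is free over the polynomial ring $H^*(\Gamma/\pi;\bF)$ on one generator of degree one. The map to $H^*(\Gamma;\cP')$ is linear over this ring and is injective in high degrees by Lemma~\ref{lem:loc}. It is therefore injective in degree one, and $(\cP'/\cS')^\Gamma$ consists only of $\emptyset$ and $\Gamma$. If $r$ fixed a nontrivial class, represented by $A$, then $A\cup rA$ would give a third element.
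\end{proof}

\begin{cor}[Half-spaces]\label{cor:half}
For each $r\in\cR$ one can choose two complementary \emph{half-spaces}, interchanged by $r$, and a connected \emph{wall} $\Sigma_r$ containing their boundary. The choices can be made $\Gamma$-equivariantly, and so that $\rho_r\le R$ on $\Sigma_r$ for an integer $R\ge1$ independent of $r$.
\end{cor}
\begin{proof}
Take a metric neighborhood of $\Gamma_r$ containing the boundary of a representative of a nontrivial class. The components of its complement fall into finitely many $\Gamma_r$-orbits, so the union of the $r$-small components is $r$-small. By Proposition~\ref{prop:sides} exactly two other components remain, and $r$ interchanges them.

Let $\Gamma_r^+$ be the stabilizer in $\Gamma_r$ of one of these. From each of the finitely many cosets $\Gamma_rx$ outside both, adjoin one $\Gamma_r^+$-orbit to this component. We obtain a set $A$ with $rA=A^c$ such that $\Gamma_r$ preserves $\{A,A^c\}$. Let $\Sigma_r$ be a large metric neighborhood of $\Gamma_r$. It is connected because $\Gamma_r$ is finitely generated. Make these choices for one $r$ in each of the finitely many conjugacy classes, and translate.
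\end{proof}

We regard a half-space as labeled by its element $r$. Say that $r$ \emph{cuts} a set if both its half-spaces meet the set. If $r$ cuts the $c$-ball about $x$, then $\rho_r(x)\le R+2c$. For fixed $x$, only finitely many $r$ satisfy a given bound on $\rho_r(x)$. In particular only finitely many $r$ separate two given points.

\section{Involutions and trees}
The fixed sets of two distinct elements of $\cR$ in a manifold would be disjoint. We prove the algebraic counterpart of this fact, and deduce that $\Gamma$ acts on a tree.

\begin{lemma}[Walls do not cross]\label{lem:cross}
Let $r\ne s$ in $\cR$, and put $t=sr$ and $K=\Gamma_r\cap\Gamma_s$. There is a unique half-space $A(r,s)$ of $r$ that contains $t^qx$ for every $x$ and all sufficiently large $q$. It is $K$-invariant, and $t^qA(r,s)\subsetneq A(r,s)$ for large $q$. The set
\[
A(r,s)^c\cap A(s,r)^c
\]
is both $r$-small and $s$-small.
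\end{lemma}
\begin{proof}
Put $r_j=t^jr$, so that $r_0=r$ and $r_1=s$. Choose half-spaces $A_0$ of $r$ and $A_1$ of $s$, and define half-spaces $A_j$ of $r_j$ by $A_{j+2}=tA_j$. Then
\begin{equation}\label{eq:reflect}
r_jA_i=A_{2j-i}^c.
\end{equation}
Only finitely many $r_j$ separate two points, such as $x$ and $t^{-1}x$. So, for $j$ of a given parity, membership of $x$ in $A_j$ is eventually constant as $j\to+\infty$ and as $j\to-\infty$, and the limits are independent of $x$. By \eqref{eq:reflect} the two limits are opposite. Hence there is a unique choice of $A_0$ and $A_1$ such that every $x$ lies in $A_j$ for $j\ll0$ and outside $A_j$ for $j\gg0$. With this choice $A(r,s)=A_0$ and $A(s,r)=A_1^c$. By uniqueness $K$ preserves each $A_j$.

A set is both $r$-small and $s$-small exactly when it lies in finitely many cosets $Kx$. Call such a set \emph{$K$-finite}. We must show that $A_1\smallsetminus A_0$ is $K$-finite.

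Call $j+\frac12$ a \emph{break} of $x$ if $x$ lies in exactly one of $A_j$ and $A_{j+1}$. Each point has a finite, odd number of breaks. The breaks are unchanged by $K$, shifted by $2$ by $t$, and reflected about $j$ by $r_j$. Let $U_m$ be the set of points that have at least three breaks, the first being $m+\frac12$. These sets are disjoint, and $tU_m=U_{m+2}$.

Call $x$ \emph{ordinary} if no two consecutive elements $r_j,r_{j+1}$ both cut the $2R$-ball about $x$. We claim that if $x\in U_m$ is ordinary, then every neighbor $y$ of $x$ lies in $U_m$.

Suppose $r_i$ separates adjacent points $z,z'$ of the $R$-ball about $x$. Then $r_iz$ lies in the $2R$-ball, which is not cut by $r_{i-1}$ or $r_{i+1}$. Using \eqref{eq:reflect},
\[
z\in A_{i+1}\iff r_iz\in A_{i+1}\iff z\notin A_{i-1}.
\]
So exactly one of $i\pm\frac12$ is a break of $z$, and the other is a break of $z'$. Thus along paths in the $R$-ball the breaks keep their number and order, and a break moves across an integer $i$ only when the path crosses the wall of $r_i$.

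Now suppose $r_i$ separates $x$ from $y$. Join $x$ to $r_ix$ in the $R$-ball. No break moves across $i-1$, so $x$ and $r_ix$ have the same number of breaks below $i-1$. By reflection, $x$ has as many breaks below $i-1$ as above $i+1$. The break that moves across $i$ is therefore the middle break of $x$. Since $x$ has at least three breaks, its first break does not move. This proves the claim.

A point that is not ordinary lies in one of the sets
\[
E_j=\{x:\rho_{r_j}(x)\le5R,\ \rho_{r_{j+1}}(x)\le5R\}.
\]
Each $E_j$ is $K$-finite, since $r_j$ and $r_{j+1}$ generate $\langle r,s\rangle$, and $tE_j=E_{j+2}$. So the breaks of points of $E_j$ lie within a uniform distance of $j$. Hence $U_m$ meets only finitely many $E_j$, and by the claim its boundary is $K$-finite.

By Proposition~\ref{prop:sides}, at most two of the disjoint sets $U_m$ fail to be $r$-small, and at most two fail to be $s$-small. Since $t$ commutes with $K$ and $tU_m=U_{m+2}$, every $U_m$ is $K$-finite. Consequently there is a number $b$, independent of $m$, such that all breaks of points of $U_m$ lie within $b$ of $m$.

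If $j>0$, a point of $A_j\smallsetminus A_0$ has a break below $0$, one between $0$ and $j$, and one above $j$. So $A_1\smallsetminus A_0$ lies in the union of the $U_m$ with $|m|\le b$, and is $K$-finite. Likewise $A_j\subset A_0$ for $j>b$. The inclusion $t^qA_0\subset A_0$ is proper, because each point lies outside $A_j$ for $j\gg0$.
\end{proof}

\begin{defn}
A \emph{wall tree} for $\Gamma$ is a $\Gamma$-tree whose unoriented edges are identified equivariantly with $\cR$, in such a way that each $r$ reverses the edge $r$.
\end{defn}

We use M.~Dunwoody's construction (\cite{Dunwoody}, Theorem~2.1). Suppose a partially ordered set has finite intervals and a free, order-reversing involution $e\mapsto\bar e$. Suppose also that for all $e,f$ exactly one of $e\le f$, $e\le\bar f$, $\bar e\le f$, $\bar e\le\bar f$ holds, the relations $e\le e$ and $\bar e\le\bar e$ being counted as one. Then it is canonically the set of oriented edges of a tree, with its natural order. The idea of ordering half-spaces by inclusion modulo small sets is taken from P.~Scott \cite{Scott}.

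\begin{prop}[The wall tree]\label{prop:tree}
A reflective extension has a wall tree, unique up to an equivariant isomorphism that is the identity on $\cR$.
\end{prop}
\begin{proof}
For half-spaces $A$ of $r$ and $B$ of $s\ne r$, write $A<B$ if $A^c=A(r,s)$ and $B=A(s,r)$. Complementation reverses this relation, and exactly one of $A<B$, $A<B^c$, $A^c<B$, $A^c<B^c$ holds. If $A<B$, then $A\smallsetminus B$ is $r$-small and $s$-small.

\emph{Uniformity.} We claim there is $R'\ge R$ such that $\rho_r,\rho_s\le R'$ on $A\smallsetminus B$ whenever $A<B$. The pairs $(r,s)$ whose walls meet fall into finitely many conjugacy classes, so it suffices to consider disjoint walls. Then each wall lies in a half-space of the other. So one of the four intersections of half-spaces has empty boundary, and is empty. It is not $A\cap B$ or $A^c\cap B^c$, since $A$ is not $r$-small and $B^c$ is not $s$-small. It is not $B\smallsetminus A$, since $B\subset A$ would give $A^c\subset sB\subset sA=srA^c$, contrary to Lemma~\ref{lem:cross}. So $A\smallsetminus B$ is empty.

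\emph{Transitivity.} Let $A<B<C$ be half-spaces of $r,s,u$. We have $u\ne r$, because $B=A(s,r)$ and $B^c=A(s,u)$. Suppose $x\in A\smallsetminus C$ and $\rho_r(x)>3R'$. The $R'$-ball about $x$ misses $\Sigma_r$ and $A\smallsetminus B$, so it lies in $A\cap B$. But then $x\in B\smallsetminus C$, so the ball contains $sx\notin B$, a contradiction. Thus $A\smallsetminus C$ is $r$-small, and by symmetry it is $u$-small. This excludes $A<C^c$ and $A^c<C$.

It remains to exclude a cycle $A<B<C<A$. In a cycle, the preceding argument shows that the symmetric difference of any two of $A,B,C$ is small for both their labels. Then the boundary of $B$, a nonempty $\Gamma_s$-invariant set, is $r$-small. So $\Gamma_r\cap\Gamma_s$ has finite index in $\Gamma_s$. By symmetry $K'=\Gamma_r\cap\Gamma_s\cap\Gamma_u$ has finite index in all three groups. It preserves $A$, $B$ and $C$, and these differ by finitely many $K'$-orbits. For $g\in\langle sr,us\rangle$ put
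\[
\chi(g)=|K'\backslash(gA\smallsetminus A)|-|K'\backslash(A\smallsetminus gA)|.
\]
Since these elements $g$ centralize $K'$, this is a homomorphism to $\bZ$, and it is unchanged if $A$ is replaced by $B$ or $C$. The proper inclusions in Lemma~\ref{lem:cross} show that $\chi(sr)$, $\chi(us)$ and $\chi(ru)$ are all positive. This contradicts $(ru)(us)(sr)=1$.

\emph{Finite intervals.} Fix $x\in A$ and $y\notin C$. If $A<B<C$ and $B$ is a half-space of $s$, then $\rho_s(x)\le R'$, or $\rho_s(y)\le R'$, or $s$ separates $x$ from $y$. Only finitely many $s$ qualify. Dunwoody's construction now gives a wall tree.

\emph{Uniqueness.} Let $T$ be any wall tree and $v$ a vertex. Pull back the two halves of $T$ determined by the edge $r$ under $x\mapsto xv$. The resulting sets have $r$-small boundary and are interchanged by $r$. By Proposition~\ref{prop:sides} they agree with the half-spaces of $r$ modulo $r$-small sets. This identifies the oriented edges equivariantly with the half-spaces.

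The element $t=sr$ translates along an axis of $T$ in the direction from the edge $r$ to the edge $s$. An $r$-small set contains only finitely many powers of $t$. So the half of $T$ at $r$ that contains $s$ corresponds to $A(r,s)$. The natural order on oriented edges is therefore $<$, and this order determines $T$.
\end{proof}

Fix a vertex $v$ of the wall tree $T$. Let $H$ be its stabilizer and $S\subset\cR$ the set of edges at $v$. The group $H$ is torsion-free, since no element of $\cR$ fixes a vertex. The group $\Gamma$ is transitive on vertices, since every edge is reversed. Representatives $s_1,\dots,s_m$ for the $H$-orbits in $S$ also represent the conjugacy classes in $\cR$. Put $H_i=H\cap\Gamma_{s_i}$. Then $\Gamma_{s_i}=H_i\times\langle s_i\rangle$, so $H_i\cong Z_{s_i}$. Bass--Serre theory, applied to the subdivided tree, gives
\[
\Gamma=\langle H,s_1,\dots,s_m\mid s_i^2=1,\ [s_i,H_i]=1\rangle.
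\]
So there is a retraction $\Gamma\to H$ killing the $s_i$, whose kernel $W$ is simply transitive on vertices. There is also a character $\varepsilon:\Gamma\to\{\pm1\}$, trivial on $H$, with $\varepsilon(s_i)=-1$.

Let $D$ be a free $H$-space with disjoint closed collared subspaces $D_s$, $s\in S$, permuted compatibly with the action on $S$. Following M.~Davis \cite{Davis}, form
\[
\cU(D)=(\Gamma\times_HD)/\!\sim,\qquad[\gamma,y]\sim[\gamma s,y]\ \text{ for }y\in D_s.
\]
This consists of copies of $D$ glued in the pattern of $T$, and $\pi$ acts freely on it. Suppose $D$ is a contractible manifold or complex and each $D_s$ is acyclic. Then $\cU(D)$ is contractible, by the van Kampen and Mayer--Vietoris theorems.

Let $Y$ be a $K(H,1)$ complex containing disjoint collared subcomplexes $K(H_i,1)$, with union $\partial Y$. The components $\widetilde Y_s$ of the preimage $\partial\widetilde Y$ of $\partial Y$ in the universal cover are indexed by $S$.

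\begin{prop}[Integral duality]\label{prop:pair}
The group $H$ is finitely presented, the groups $H$ and $H_i$ are of type $FP$, and $H^j(Y,\partial Y;\bZ H)$ is infinite cyclic for $j=n$ and zero otherwise.
\end{prop}
\begin{proof}
As a retract of $\Gamma$, the group $H$ is finitely presented and of type $FP_\infty$. The chain complex of $T$ is an exact sequence
\[
0\to\bigoplus_i\Ind_{\Gamma_{s_i}}^\Gamma\bZ^\varepsilon\to\bZ[\Gamma/H]\to\bZ\to0.
\]
The last two modules are of type $FP_\infty$, so the first is also, and hence so is each $H_i$. The group $H$ is torsion-free and contains $H\cap\pi$ with finite index, so it has finite cohomological dimension. This gives type $FP$.

Consider cellular cochains that are nonzero on only finitely many cells of each orbit. On $\cU(\widetilde Y)$ they compute $H^*(\pi;\bZ\pi)$, and on $(\widetilde Y,\partial\widetilde Y)$ they compute $H^*(Y,\partial Y;\bZ H)$. Extension by zero is a cochain map from the second complex to the first. It has the left inverse
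\[
f\longmapsto\Bigl(\sigma\mapsto\sum_{w\in W}\varepsilon(w)f(w\sigma)\Bigr),
\]
where the sum vanishes on $\widetilde Y_s$ because $s$ fixes $\widetilde Y_s$. (Alternating sums of this kind are standard for reflection groups \cite{Davis}.) Thus $H^*(Y,\partial Y;\bZ H)$ is a direct summand of $H^*(\pi;\bZ\pi)$, which is $\bZ$ in degree $n$.

The summand is not zero. Indeed $C_*(\widetilde Y,\partial\widetilde Y)$ is equivalent to a finite projective complex, and its homology is $\Delta=\ker(\bZ[S]\to\bZ)$ in degree one. If $\Delta$ were zero, then $T$ would be a single edge and $Z_{s_1}$ would equal $\pi$.
\end{proof}

\begin{remark}\label{rem:pair}
Dualizing the finite projective complex once more shows that $H^*(H;\bZ H)$ is $\Delta$, twisted by a character, concentrated in degree $n-1$. By R.~Bieri and B.~Eckmann (\cite{BE}, \S\S4 and 6), this says that $(H,\{H_i\})$ is a Poincar\'e duality pair of dimension $n$. In particular the $H_i$ are Poincar\'e duality groups over $\bZ$. If they are finitely presented, $(Y,\partial Y)$ is a Poincar\'e pair.
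\end{remark}

\section{Classification of orbit spaces}
A \emph{Farrell--Jones group} is one satisfying the Full Farrell--Jones Conjecture \cite{Lueck}. The class contains the hyperbolic groups, the finite-dimensional CAT(0) groups and the virtually solvable groups. It is closed under subgroups and finite-index overgroups. For its torsion-free members, $\mathrm{Wh}$ and $\widetilde K_0$ vanish, and the periodic $L$-theory assembly map is an isomorphism for every orientation character.

Call $(G,n)$ \emph{admissible} if $n\ge5$ and $G$ is a Farrell--Jones group, or $n=4$ and $G$ is elementary amenable. If $(\pi,n)$ is admissible, so is $(H,n)$. We quote the following from \cite{DH}, \S\S2--4; for closed manifolds see also \cite{BL,FQ}.

\begin{thm}[Davis--Hillman]\label{thm:DH}
Let $(G,n)$ be admissible.
\begin{enumerate}
\item Let $f$ be a homotopy equivalence between compact aspherical $n$-manifolds with fundamental group $G$ that is a homeomorphism on the (possibly empty) boundary. Then $f$ is homotopic rel boundary to a homeomorphism.
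\item Let $K(G,1)$ be finitely dominated, and let $X\to K(G,1)$ be a map from a nonempty closed $(n-1)$-manifold. Suppose $H^j(K(G,1),X;\bZ G)$ is infinite cyclic for $j=n$ and zero otherwise. Then the map extends to a homotopy equivalence $Q\to K(G,1)$, where $Q$ is a compact manifold with boundary $X$.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{fixed set model} for $\Gamma$ is a $\Gamma$-space $F=\coprod_{r\in\cR}F_r$ with $\gamma F_r=F_{\gamma r\gamma^{-1}}$. Each $F_r$ is required to be a $\bZ$-acyclic $(n-1)$-manifold without boundary, on which $r$ acts trivially and $Z_r$ acts freely, properly and cocompactly.
\end{defn}

To give $F$ is to give, independently for each $i$, a closed $(n-1)$-manifold $X_i$ together with an acyclic regular $Z_{s_i}$-covering. The groups $Z_{s_i}$ are not assumed to be finitely presented.

\begin{prop}[Chambers]\label{prop:chamber}
Let $(\pi,n)$ be admissible and let $F$ be a fixed set model. Then $\coprod_{s\in S}F_s$ is the boundary of a contractible $n$-manifold $D$ with a free, proper, cocompact $H$-action. Any equivariant homeomorphism between the boundaries of two such manifolds extends equivariantly over them.
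\end{prop}
\begin{proof}
The quotient of $\coprod_{s\in S}F_s$ by $H$ is $X=\coprod_iF_{s_i}/H_i$. Since the $F_s$ are acyclic, the classifying map $X\to\partial Y$ is an isomorphism on cohomology with all local coefficients from $\partial Y$. By Proposition~\ref{prop:pair}, Theorem~\ref{thm:DH}(2) applies to $X\to Y$. Take $D=\widetilde Q$.

An equivariant homeomorphism $\partial D\to\partial D'$ extends to an equivariant map, since the action is free and $D'$ is contractible. This map covers a homotopy equivalence $D/H\to D'/H$. Apply Theorem~\ref{thm:DH}(1) and lift the homotopy.
\end{proof}

Next we construct fixed set models. The argument is a codimension-one splitting argument in the manner of C.~T.~C.~Wall \cite{Wall} and S.~Cappell \cite{Cappell}, and it allows one-sided components.

\begin{prop}[Aspherical models]\label{prop:model}
Suppose that $n\ge6$, that $\pi$ is a Farrell--Jones group, and that all $Z_r$ are finitely presented. Then each $Z_r$ is the fundamental group of a closed aspherical $(n-1)$-manifold.
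\end{prop}
\begin{proof}
By Remark~\ref{rem:pair} and the vanishing of $\widetilde K_0$, we may take $(Y,\partial Y)$ to be a finite Poincar\'e pair. Let $Y'\to Y$ be the double covering, possibly trivial, given by $H\to\Gamma/\pi$. Let $E\to\partial Y$ be the $I$-bundle with boundary $\partial Y'$. Then $P=Y'\cup E$ is a union of two Poincar\'e pairs along their boundary. It is a Poincar\'e complex whose fundamental class restricts to theirs.

Also $P\simeq\cU(\widetilde Y)/\pi$, so there is a homotopy equivalence $f:M\to P$. Regard $f$ as a normal map and make it transverse to the zero section of $E$. We obtain a degree one normal map $g:N^{n-1}\to\partial Y$, with surgery obstruction
\[
\sigma(g)\in L_{n-1}(\partial Y)=\bigoplus_iL_{n-1}(\bZ H_i,w_i).
\]
Here and below each space carries its own orientation character. Consider the diagram
\[
\begin{array}{ccccc}
H_{n-1}(\partial Y;\bL)&\longrightarrow&H_n(E,\partial E;\bL)&\longrightarrow&H_n(P,Y';\bL)\\
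\downarrow&&\downarrow&&\downarrow\\
L_{n-1}(\partial Y)&\longrightarrow&L_n(E,\partial E)&\longrightarrow&L_n(P,Y').
\end{array}
\]
The vertical maps are assembly maps for the periodic $L$-spectrum with twisted coefficients \cite{Ranicki}. The left horizontal maps are given by pulling back the $I$-bundle, and the right ones by inclusion.

Pulling back the $I$-bundle is a natural transformation of spectrum-valued homotopy functors on spaces over $\partial Y$. So it commutes with assembly \cite{WW}. It is an equivalence for a point, so the upper left map is an isomorphism, the Thom isomorphism. The upper right map is an excision isomorphism. Every component of $\partial Y$, $E$, $\partial E$, $Y'$ and $P$ is aspherical, with fundamental group isomorphic to a subgroup of $\pi$. So the vertical maps are isomorphisms. Hence the lower composite is an isomorphism.

The part of $f$ over $E$ is the pullback of $g$, and the part over $Y'$ contributes zero to $L_n(P,Y')$ (\cite{Wall}, Chapters~9 and 11). Thus the lower composite sends $\sigma(g)$ to the image of $\sigma(f)=0$, and so $\sigma(g)=0$. Since $n-1\ge5$, surgery makes $g$ a homotopy equivalence.
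\end{proof}

\section{Classification of involutions}
We now pass from the algebra to actions. The folding argument in the next proof is the one used for tori in \cite{Edmonds}; see also \cite{Davis}, Chapter~10.

\begin{prop}[The data of a reflection]\label{prop:data}
Let $\tau$ be a reflection of $M$, with group of lifts $\Gamma$. Then $\Gamma$ is reflective, and the sets $F_r=\widetilde M^r$ form a fixed set model. Their dual graph is a wall tree, and $\widetilde M=\cU(D)$ for a manifold $D$ as in Proposition~\ref{prop:chamber}.
\end{prop}
\begin{proof}
The sets $F_r$ are disjoint, and their union is the preimage of $M^\tau$. By Smith theory each is nonempty and connected (\cite{Bredon}, Chapter~III). So they are the components of this preimage, and $Z_r$ acts freely and cocompactly on $F_r$.

The locally flat hypersurface $F_r$ separates the simply connected manifold $\widetilde M$ into two sides, and by local linearity $r$ interchanges them. Folding retracts $\widetilde M$ onto either closed side, so both are contractible. By Mayer--Vietoris $F_r$ is acyclic. Therefore $\cd_\bF Z_r=n-1$.

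Every edge of the dual graph separates it, so the graph is a wall tree. Let $D$ be the closure of the complementary region corresponding to $v$. Then $H$ acts freely, properly and cocompactly on $D$, and $\widetilde M=\cU(D)$. Folding by $W$ retracts $\widetilde M$ onto $D$, so $D$ is contractible.
\end{proof}

An \emph{isomorphism} $(\Gamma,F)\to(\Gamma',F')$ consists of a group isomorphism $\alpha:\Gamma\to\Gamma'$ with $\alpha(\pi)=\pi$ and an $\alpha$-equivariant homeomorphism $F\to F'$.

\begin{thm}[Classification]\label{thm:class}
Let $M$ be a closed aspherical $n$-manifold with fundamental group $\pi$. Suppose that $n\ge5$ and $\pi$ is a Farrell--Jones group, or that $n=4$ and $\pi$ is elementary amenable. Then $\tau\mapsto(\Gamma,F)$ is a bijection from the conjugacy classes of reflections of $M$ to the isomorphism classes of reflective extensions of $\pi$ equipped with a fixed set model. Every isomorphism between the data of two reflections is induced by a conjugating homeomorphism.
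\end{thm}
\begin{proof}
Given $(\Gamma,F)$, take $D$ from Proposition~\ref{prop:chamber}, with $D_s=F_s$. Then $\cU(D)$ is a contractible manifold on which $\Gamma$ acts properly and cocompactly. A collar of $\partial D/H$ shows that the action is locally linear, and its singular set is $F$. The closed aspherical manifold $\cU(D)/\pi$ thus carries a reflection with the given data. By Theorem~\ref{thm:DH}(1) it is homeomorphic to $M$ by a map inducing the identity on $\pi$.

A conjugating homeomorphism lifts to an isomorphism of data. Conversely, let $(\alpha,h)$ be an isomorphism between the data of two reflections, and identify their groups by $\alpha$. Then $h(F_r)=F'_r$. By Propositions~\ref{prop:data} and \ref{prop:tree} the two dual trees agree. So $h$ carries the boundary of the region $D$ at $v$ to the boundary of the corresponding region $D'$. By Proposition~\ref{prop:chamber} it extends to an $H$-homeomorphism $D\to D'$. This gives a $\Gamma$-homeomorphism $\cU(D)\to\cU(D')$ extending $h$, which descends to the required conjugacy.
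\end{proof}

\begin{thm}[Realization]\label{thm:real}
Let $M$ be a closed aspherical $n$-manifold, $n\ge6$, whose fundamental group $\pi$ is a Farrell--Jones group. Let $\Gamma\supset\pi$ be an extension of index two in which $\cR$ is nonempty and every $Z_r$ is finitely presented. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the group of lifts of a reflection of $M$.
\item $\cd_\bF Z_r=n-1$ for every $r\in\cR$.
\item $\Gamma$ is the group of lifts of a reflection of $M$ whose fixed components are aspherical and $\pi_1$-injective.
\end{enumerate}
The reflection in \textup{(3)} is unique up to conjugation by a homeomorphism homotopic to the identity.
\end{thm}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Proposition~\ref{prop:data}. Given (2), Proposition~\ref{prop:model} supplies a fixed set model with every $F_r$ contractible, and Theorem~\ref{thm:class} gives (3). Any two such models are $\Gamma$-homeomorphic, by Theorem~\ref{thm:DH}(1) applied to the manifolds $F_{s_i}/Z_{s_i}$ of dimension $n-1\ge5$. Uniqueness follows from Theorem~\ref{thm:class} with $\alpha$ the identity.
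\end{proof}

\begin{cor}[Hyperbolic groups]
Let $n\ge6$ and let $\pi$ be word hyperbolic. An element of order two in $\mathrm{Out}(\pi)$ is induced by a reflection of $M$ if and only if it is represented by an automorphism of order two, and every such representative has fixed subgroup of mod $2$ cohomological dimension $n-1$.
\end{cor}
\begin{proof}
The center of $\pi$ is trivial, so the only possible $\Gamma$ is the preimage in $\mathrm{Aut}(\pi)$ of the given subgroup of order two. This group is hyperbolic, so its centralizers are quasiconvex and finitely presented (\cite{BH}, Chapter~III.$\Gamma$).
\end{proof}

\begin{remark}
We do not know whether a fixed set model always exists when some $Z_r$ is not finitely presented, or when $n=5$. The preprint \cite{OpenAI} announces nonhomeomorphic closed aspherical $4$-manifolds with the same hyperbolic fundamental group. Their products with a reflection of the circle would show that the uniqueness in Theorem~\ref{thm:real} fails for $n=5$.
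\end{remark}

We finish with tori. As in \cite{Edmonds}, a \emph{homology torus} of dimension $n-1$ is a closed manifold $X^{n-1}$ with $H_1(X)\cong\bZ^{n-1}$ whose universal abelian cover is acyclic.

\begin{thm}[Tori]\label{thm:tori}
For $n\ge4$ the fixed point set of a reflection of $T^n$ consists of one or two homology tori.
\begin{enumerate}
\item The conjugacy classes with two components correspond bijectively to the triples $(X_1,X_2,\varphi)$, where $\varphi:H_1(X_1)\to H_1(X_2)$ is an isomorphism, up to homeomorphisms of the $X_i$ and interchange of the two.
\item The conjugacy classes with one component correspond bijectively to the homeomorphism classes of pairs $(X,u)$, where $0\ne u\in H_1(X;\bF)$.
\end{enumerate}
\end{thm}
\begin{proof}
A reflective extension is $\bZ^n\rtimes_\theta\bZ/2$, where the fixed lattice $L$ of $\theta$ has rank $n-1$, and $Z_r=L$ for all $r$. Up to a change of basis, $\theta$ either negates one coordinate or interchanges two. An acyclic $L$-covering of $X$ amounts to a homology torus $X$ with an isomorphism $H_1(X)\cong L$.

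In the first case $\Gamma=L\times D_\infty$, and $\cR$ has two conjugacy classes. Automorphisms of $\Gamma$ preserving $\pi$ realize every automorphism of $L$ together with either permutation of the classes. So Theorem~\ref{thm:class} gives (1).

In the second case $\cR$ is one conjugacy class. The image of $1+\theta$ in $L/2L$ has a single nonzero element $u$, which is preserved by all automorphisms of $\Gamma$ preserving $\pi$. Let $\tilde u\in L$ represent $u$, and let $e$ generate the $(-1)$-eigenlattice. Then $\bZ^n$ is generated by $L$, $e$ and $(\tilde u+e)/2$. So every automorphism of $L$ fixing $u$ extends to $\Gamma$, fixing $e$. Since $GL(L)$ is transitive on the nonzero elements of $L/2L$, this gives (2).
\end{proof}

The classification stated in \cite{Edmonds} omits $\varphi$ and $u$. The uniqueness of the plus construction, used there, holds relative to given maps to $T^{n-1}$, and $\varphi$ and $u$ record these maps. The omission is harmless for $n\le3$, but not in higher dimensions.

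\begin{prop}[The fixed point set does not suffice]\label{prop:examples}
For each $n\ge4$ there is a homology torus $X^{n-1}$ such that infinitely many nonconjugate reflections of $T^n$ have fixed point set $X\sqcup X$, and at least three have fixed point set $X$.
\end{prop}
\begin{proof}
Write $T^3$ as zero surgery on the Borromean rings. The cores of the three surgery solid tori represent a basis $e_1,e_2,e_3$ of $H_1$. Let $J$ be a hyperbolic knot with Alexander polynomial $1$, such as the Conway knot. Replace each solid torus by the exterior of $J$, matching the longitude of $J$ with the meridian of the solid torus. The exterior maps to the solid torus by a $\bZ[\bZ]$-homology equivalence that is a homeomorphism on the boundary. By Mayer--Vietoris the resulting manifold $X_0$ is a homology $3$-torus.

The manifold $X_0$ is Haken, and its torus decomposition has four hyperbolic pieces: the Borromean exterior and the three knot exteriors. Its fundamental group has trivial center. Every automorphism of this group is induced by a homeomorphism \cite{Waldhausen}, which permutes the knot exteriors up to isotopy. So it acts on $H_1(X_0)$ by a signed permutation of the $e_i$.

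Put $X=X_0\times T^{n-4}$, and let $\Lambda\subset H_1(X)$ be the image of the center of $\pi_1(X)$. Every homeomorphism of $X$ preserves $\Lambda$ and acts by a signed permutation on $H_1(X)/\Lambda=\bZ^3$. The number of nonzero coordinates of the image of $u$ in $\bF^3$ is therefore an invariant of $(X,u)$. It can be $1$, $2$ or $3$.

If $n=4$, homeomorphisms act on $H_1(X)$ through a finite group, so there are infinitely many classes of triples $(X,X,\varphi)$. If $n>4$, the isomorphism type of $H_1(X)/(\Lambda+\varphi\Lambda)$ is an invariant of the triple. Let $\varphi$ add $qe_1$ to one basis element of $\Lambda$ and fix the other basis elements of $H_1(X)$. The invariant is then $\bZ^2\oplus\bZ/q$, for any $q\ge1$. Now apply Theorem~\ref{thm:tori}.
\end{proof}

\end{document}
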